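\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\stackrel{\mathcal{L}}{\Longrightarrow}}

\begin{document}

\title{A short proof of the CLT for the $L^{2}$ moduli of continuity of local times of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L^{x}_{t}$ be the local time of a symmetric L\'evy process whose exponent $\psi$ varies regularly at infinity with index $1<\beta\le 2$. We give a short proof of the theorem of Marcus and Rosen that, as $h\to0$,
\begin{multline*}
\sqrt{h}\,\psi(1/h)\Big\{\int (L^{x+h}_{1}-L^{x}_{1})^{2}\,dx-E\int (L^{x+h}_{1}-L^{x}_{1})^{2}\,dx\Big\}\\
\law \Big(8c_{\beta,1}\int (L^{x}_{1})^{2}\,dx\Big)^{1/2}\eta .
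\end{multline*}
Here $\eta$ is an independent standard normal variable and $c_{\beta,1}$ is explicit. The proof rests on one variance inequality and on the rank of the incidence matrix of a graph. It needs no hypothesis on $\psi$ beyond regular variation.
\end{abstract}

\footnotetext{Key words and phrases: central limit theorem, local time, L\'evy process, Fourier transform, method of moments.}
\footnotetext{AMS subject classification: Primary 60F05, 60J55, 60G51.}

\section{Introduction}

Chen, Li, Marcus and Rosen \cite{CLMR} showed that the $L^{2}$ modulus of continuity of Brownian local time has mixed normal fluctuations. Marcus and Rosen \cite{MR,MR2} extended this to a large class of symmetric L\'evy processes. In this paper we prove their theorem in a few pages, under weaker hypotheses.

Let $X=\{X_{t},t\ge0\}$ be a real symmetric L\'evy process with $Ee^{\ii pX_{t}}=e^{-t\psi(p)}$. Throughout we assume that
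\begin{equation}\label{rv}
\psi\ \text{is regularly varying at infinity with index }1<\beta\le2 .
\end{equation}
Then $1/(1+\psi)$ is integrable, so the occupation measure of $X$ on $[0,t]$ has a density $L^{x}_{t}$, the local time; see \cite[Theorem V.1]{Bertoin}. Put
\[
\alpha_{t}=\int (L^{x}_{t})^{2}\,dx,\quad
c_{\beta,0}=\frac{2}{\pi}\int_{0}^{\infty}\frac{\sin^{2}(p/2)}{p^{\beta}}\,dp,\quad
c_{\beta,1}=\frac{16}{\pi}\int_{0}^{\infty}\frac{\sin^{4}(p/2)}{p^{2\beta}}\,dp .
\]
Integrals with no domain shown are over $\R$, and $\eta$ always denotes a standard normal variable independent of $X$.

For stable processes the result has an explicit centering.

\begin{theorem}\label{thm-stable}
Let $\psi(p)=|p|^{\beta}$ with $1<\beta\le2$. For every $t>0$,
\begin{equation}\label{stable-h}
\frac{\int (L^{x+h}_{t}-L^{x}_{t})^{2}\,dx-4c_{\beta,0}h^{\beta-1}t}{h^{\beta-1/2}}
\law (8c_{\beta,1}\alpha_{t})^{1/2}\,\eta\qquad\text{as }h\downarrow0 .
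\end{equation}
Also
\begin{equation}\label{stable-t}
\frac{\int (L^{x+1}_{t}-L^{x}_{t})^{2}\,dx-4c_{\beta,0}t}{t^{1-1/(2\beta)}}
\law (8c_{\beta,1}\alpha_{1})^{1/2}\,\eta\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

This is a consequence of the main theorem.

\begin{theorem}\label{thm-main}
If \eqref{rv} holds then, as $h\downarrow0$,
\begin{multline}\label{main}
\sqrt{h\psi^{2}(1/h)}\,\Big\{\int (L^{x+h}_{1}-L^{x}_{1})^{2}\,dx-E\int (L^{x+h}_{1}-L^{x}_{1})^{2}\,dx\Big\}\\
\law (8c_{\beta,1}\alpha_{1})^{1/2}\,\eta .
\end{multline}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{MR}, except that the second is proved there under further assumptions: bounds on $\psi'$ and $\psi''$ at infinity, and integrability of $(\psi')^{2}$, $|\psi''|$ and $\psi(p)/p$ near zero. We use none of these. For instance, $\psi(p)=|p|^{\beta}+|p|^{1/2}$ is now covered.

For Brownian motion, proofs by stochastic calculus were found by Hu and Nualart \cite{HN} and by Rosen \cite{R}, and more general functionals are treated in \cite{C,CLP}. These proofs rely on Brownian stochastic integrals or on the semimartingale property of $x\mapsto L^{x}_{t}$. For processes with jumps the only earlier proof we know is that of \cite{MR,MR2}. It computes moments in the space variable. There the difference operators have to be distributed over products of transition densities, and each resulting type of term needs its own estimates.

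Three ideas are taken from \cite{MR}: to use the method of moments, to discard nearby pairs of times by a variance estimate, and to organize the moments by a graph in which cycles of order two give the main term. Our other tools also have precedents. The Fourier representation of intersection functionals is standard, and Deya, Nualart and Tindel \cite{DNT} apply it to Brownian moduli of continuity. Moments of related functionals are computed in Fourier variables by Nualart and Xu \cite{NX} and by Hong and Yu \cite{HY}. The argument of Section \ref{sec-rest} is an elementary case of power counting for Feynman graphs, as in \cite{W}.

The simplification comes from truncating in frequency, as well as in time, \emph{before} computing moments. We keep only frequencies of order $1/h$ and pairs of times at least $\delta$ apart. A single $L^{2}$ inequality, Lemma \ref{lem-var}, justifies both truncations. What remains needs no centering, and its moments are integrals of nonnegative functions. Hence there are no cancellations to track, and the error terms are disposed of by counting dimensions.

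In Section \ref{sec-fourier} we pass to Fourier variables and state two estimates. The main step is Lemma \ref{lem-mom} in Section \ref{sec-mom}, which gives the moments of the truncated functional. Theorem \ref{thm-main} is deduced in Section \ref{sec-clt}. The two estimates are proved in Section \ref{sec-est}, and Theorem \ref{thm-stable} in Section \ref{sec-stable}.

\section{Fourier representation and two estimates}\label{sec-fourier}

We use two standard facts about regular variation \cite[Theorems 1.5.2 and 1.5.11]{BGT}. The first is that, as $N\to\infty$,
\begin{equation}\label{uct}
\psi(Nx)/\psi(N)\to|x|^{\beta}\quad\text{uniformly on compact subsets of }\R\setminus\{0\}.
\end{equation}
The second is Karamata's theorem. If $g\ge0$ is locally bounded on $[0,\infty)$ and regularly varying with index $\rho$, then as $y\to\infty$ we have $\int_{0}^{y}g\sim yg(y)/(\rho+1)$ when $\rho>-1$, and $\int_{y}^{\infty}g\sim yg(y)/|\rho+1|$ when $\rho<-1$.

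For $\lambda\ge1$ let
\[
u_{\lambda}(p)=\frac{1}{\lambda+\psi(p)},\qquad u=u_{1}.
\]
Write $\|\cdot\|_{q}$ for the norm of $L^{q}(\R)$. Then $\|u\|_{1}<\infty$, and $\|u_{\lambda}\|_{1}\to0$ as $\lambda\to\infty$ by dominated convergence. Since $1\le e^{1-r}$ on $[0,1]$,
\begin{equation}\label{res}
\int_{0}^{1}e^{-r\psi(p)}\,dr\le e\,u(p).
\end{equation}

Let $T=\{(s,t):0<s<t<1\}$ and $T_{\delta}=\{(s,t)\in T:t-s>\delta\}$. A \emph{weight} is a bounded, even, measurable function $w\ge0$. For a weight $w$ and a Borel set $B\subseteq T$ put
\[
Q(w,B)=\int w(p)\Big(\iint_{B}\cos\big(p(X_{t}-X_{s})\big)\,ds\,dt\Big)\,dp .
\]
We use this in two cases only. If $w$ has bounded support, then $Q(w,B)$ is a bounded random variable, and the cosine can be replaced by $e^{\ii p(X_{t}-X_{s})}$ because $w$ is even. If $B=T$, the inner integral equals
\[
\frac12\Big|\int_{0}^{1}e^{\ii pX_{s}}\,ds\Big|^{2}=\frac12\Big|\int e^{\ii px}L^{x}_{1}\,dx\Big|^{2}\ge0 .
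\]
In particular, Plancherel's theorem gives
\begin{equation}\label{planch}
Q(1,T)=\pi\alpha_{1},\qquad
Q\big(f(h\,\cdot\,),T\big)=\int (L^{x+h}_{1}-L^{x}_{1})^{2}\,dx,
\end{equation}
where
\[
f(x)=\frac{4}{\pi}\sin^{2}(x/2).
\]

Since $X$ has stationary independent increments,
\begin{equation}\label{momf}
E\,Q(w,B)^{m}=\int_{\R^{m}}\int_{B^{m}}
\exp\Big(-\int_{0}^{1}\psi\Big(\sum_{i=1}^{m}p_{i}1_{(s_{i},t_{i}]}(r)\Big)dr\Big)
\prod_{i=1}^{m}w(p_{i})\,ds_{i}\,dt_{i}\,dp_{i}.
\end{equation}
For $w$ of bounded support this is Fubini's theorem. When $B=T$ it extends to every weight by monotone convergence.

The next two lemmas are proved in Section \ref{sec-est}.

\begin{lemma}\label{lem-alpha}
There is a constant $A$ such that $E\alpha_{1}^{n}\le (n+1)!\,A^{n}$ for all $n\ge1$.
\end{lemma}

\begin{lemma}\label{lem-var}
Let $0<\delta\le1$ and let $w$ be a weight with bounded support. Then
\begin{equation}\label{var}
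\Var Q(w,T\setminus T_{\delta})\le 12e^{2}\,\|u_{1/\delta}\|_{1}\,\|wu_{1/\delta}\|_{2}^{2}.
\end{equation}
When $\delta=1$, so that $T\setminus T_{\delta}=T$, this holds for every weight.
\end{lemma}

\section{Moments of the truncated functional}\label{sec-mom}

From now on $N=1/h$. For $0<\delta<1$ let
\[
f_{\delta}(x)=f(x)1_{\{\delta\le|x|\le1/\delta\}},\quad
w_{N,\delta}(p)=\frac{\psi(N)}{\sqrt N}f_{\delta}(p/N),\quad
Z_{N,\delta}=Q(w_{N,\delta},T_{\delta}).
\]
Set $\gamma_{\delta}=\int f_{\delta}^{2}(x)|x|^{-2\beta}\,dx$ and
\begin{equation}\label{J}
J_{n}(\delta)=\int_{\R^{n}}\int_{T_{\delta}^{n}}
\exp\Big(-\int_{0}^{1}\psi\Big(\sum_{i=1}^{n}k_{i}1_{(s_{i},t_{i}]}(r)\Big)dr\Big)
\prod_{i=1}^{n}ds_{i}\,dt_{i}\,dk_{i}.
\end{equation}

\begin{lemma}\label{lem-mom}
For every $0<\delta<1$ and every integer $m\ge1$,
\begin{equation}\label{mom}
\lim_{N\to\infty}EZ_{N,\delta}^{m}=\mu_{m}(\delta):=
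\begin{cases}
\dfrac{(2n)!}{2^{n}n!}\,(4\gamma_{\delta})^{n}J_{n}(\delta)&\text{if }m=2n,\\[2mm]
0&\text{if $m$ is odd.}
\end{cases}
\end{equation}
\end{lemma}

\noindent{\bf Proof.} In this proof $N$ is large, and constants may depend on $\psi$, $m$ and $\delta$ but not on $N$.

We start from \eqref{momf}. Outside a null set the $2m$ \emph{endpoints} $s_{i},t_{i}$ are distinct, and they cut $[0,1]$ into $2m+1$ \emph{gaps}, of lengths $\ell_{0},\dots,\ell_{2m}$. The \emph{frequency} $P_{j}$ of gap $j$ is the sum of those $p_{i}$ for which the gap lies between $s_{i}$ and $t_{i}$. The integrand in \eqref{momf} is
\begin{equation}\label{integrand}
\Big(\frac{\psi(N)}{\sqrt N}\Big)^{m}\ \prod_{i=1}^{m}f_{\delta}(p_{i}/N)\ \prod_{j=0}^{2m}e^{-\ell_{j}\psi(P_{j})},
\end{equation}
and we may restrict the integral to $\delta N\le|p_{i}|\le N/\delta$. Once the order of the endpoints is fixed, each $P_{j}$ is a fixed linear form in $p_{1},\dots,p_{m}$. We can then use $\ell_{0},\dots,\ell_{2m-1}$ as time variables, with Jacobian one.

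Call gap $j$ \emph{fast} if $|P_{j}|\ge\delta N/2$, and \emph{slow} otherwise. Since $|P_{j}|\le mN/\delta$, \eqref{uct} gives a constant $\kappa>0$ such that
\begin{equation}\label{fast}
\psi(P_{j})\ge\kappa\,\psi(N)\qquad\text{for every fast gap.}
\end{equation}
The first and last gaps are slow, since $P_{0}=P_{2m}=0$. Two adjacent gaps cannot both be slow, since their frequencies differ by some $\pm p_{i}$.

A \emph{diagram} $D$ is an ordering of the endpoints, with each $s_{i}$ before $t_{i}$, together with a labelling of the gaps as fast or slow that obeys these two rules. Let $I_{N}(D)$ be the part of the integral \eqref{momf} on which the ordering and labelling are those of $D$. Then $EZ_{N,\delta}^{m}$ is the finite sum $\sum_{D}I_{N}(D)$.

The slow gaps separate the endpoints into \emph{clusters}: two consecutive endpoints are in the same cluster when the gap between them is fast. By the two rules, every cluster has at least two endpoints. So if there are $v$ clusters, then
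\begin{equation}\label{count}
v\le m,\qquad\text{and there are $2m-v$ fast gaps.}
\end{equation}
Let $G_{D}$ be the multigraph whose vertices are the clusters and whose $i$-th edge, $1\le i\le m$, joins the cluster of $s_{i}$ to the cluster of $t_{i}$. We say that $D$ is \emph{paired} if every component of $G_{D}$ is a cycle of order two, that is, consists of two vertices and two edges joining them.

\subsection{Paired diagrams}\label{sec-paired}

Let $D$ be paired. Then $m=2n$. Since each $s_{i}$ precedes $t_{i}$, the indices fall into pairs $\{i,i'\}$ such that the clusters are the sets $\{s_{i},s_{i'}\}$ and $\{t_{i},t_{i'}\}$. Thus a paired diagram is specified by
\begin{itemize}
\item[(a)] a pairing of $\{1,\dots,2n\}$, for which there are $(2n)!/(2^{n}n!)$ choices;
\item[(b)] the order of the two endpoints within each cluster, for which there are $4^{n}$ choices;
\item[(c)] the order of the clusters, with $\{s_{i},s_{i'}\}$ before $\{t_{i},t_{i'}\}$ for every pair.
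\end{itemize}
Relabel so that $i'=i+n$ for $1\le i\le n$. Then (c) is the same thing as an ordering $\sigma$ of the endpoints in \eqref{J}.

We change variables. For $1\le i\le n$ put
\[
p_{i}=Nx_{i},\qquad p_{i+n}=k_{i}-Nx_{i},
\]
and write the lengths of the fast gaps in the two clusters of the $i$-th pair as $y_{i}/\psi(N)$ and $y_{i}'/\psi(N)$. Let $\tau_{0},\dots,\tau_{2n-1}$ be the lengths of the slow gaps other than the last, and let $K_{0},\dots,K_{2n-1}$ be their frequencies. The Jacobian is $N^{n}\psi(N)^{-2n}$, which cancels the first factor in \eqref{integrand}.

A slow gap lies in both intervals of a pair or in neither. Hence $K_{j}$ is the sum of those $k_{i}$, $i\le n$, for which the gap lies between $s_{i}$ and $t_{i}$, exactly as in \eqref{J}. Each $k_{i}$ equals $K_{j}-K_{j-1}$ for some $j$, so $n$ of the forms $K_{j}$ are linearly independent. Each of the two fast gaps of the $i$-th pair has frequency $\pm Nx_{i}$ plus a fixed linear form in $k$.

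By \eqref{fast} the new integrand, extended by zero outside its domain, is at most
\[
C\prod_{i=1}^{n}1_{\{|x_{i}|\le1/\delta\}}\,e^{-\kappa(y_{i}+y_{i}')}\ \prod_{j=0}^{2n-1}1_{\{\tau_{j}\le1\}}\,e^{-\tau_{j}\psi(K_{j})}.
\]
This does not depend on $N$, and it is integrable over $x,k\in\R^{n}$ and $y,y',\tau\ge0$. Indeed, by \eqref{res} the $\tau$ integrals give at most $C\prod_{j}u(K_{j})$. We keep $n$ factors with linearly independent arguments and bound the others by one.

Now fix $(x,k,y,y',\tau)$ with $\delta<|x_{i}|<1/\delta$ for all $i$, and let $N\to\infty$. Eventually the gaps are fast or slow as $D$ prescribes. Each cluster shrinks to a point. These points, which we call $\bar s_{i},\bar t_{i}$, are the partial sums of the $\tau_{j}$, in the order $\sigma$. For almost every $\tau$, the condition that all $2n$ points $(s_{i},t_{i})$ lie in $T_{\delta}$ is eventually equivalent to the condition that all $n$ points $(\bar s_{i},\bar t_{i})$ do. So, by \eqref{uct}, the integrand converges almost everywhere to
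\[
\prod_{i=1}^{n}f_{\delta}^{2}(x_{i})\,e^{-(y_{i}+y_{i}')|x_{i}|^{\beta}}\ \cdot\
\prod_{i=1}^{n}1_{T_{\delta}}(\bar s_{i},\bar t_{i})\prod_{j=0}^{2n-1}e^{-\tau_{j}\psi(K_{j})}.
\]
The integral of the first product over $(x,y,y')$ is $\gamma_{\delta}^{n}$. The integral of the rest over $(k,\tau)$ is the part $J_{n}^{\sigma}(\delta)$ of \eqref{J} on which the endpoints are in the order $\sigma$. By dominated convergence,
\[
I_{N}(D)\to\gamma_{\delta}^{n}J_{n}^{\sigma}(\delta).
\]
Summing over (a), (b) and (c), we see that the total contribution of the paired diagrams tends to $\mu_{2n}(\delta)$. When $m$ is odd there are no paired diagrams.

\subsection{All other diagrams}\label{sec-rest}

It remains to show that $I_{N}(D)\to0$ when $D$ is not paired. Note that $\psi(N)\ge N$ for large $N$, because $\beta>1$.

Suppose first that $G_{D}$ has a loop, so that $s_{i}$ and $t_{i}$ lie in the same cluster for some $i$. The gaps between them are all fast and have total length greater than $\delta$. By \eqref{integrand} and \eqref{fast},
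\[
I_{N}(D)\le C\big(\sqrt N\,\psi(N)\big)^{m}e^{-\kappa\delta\psi(N)}\to0 .
\]

Suppose now that $G_{D}$ has no loop, and let $c$ be the number of its components. Every component has at least two vertices, so
\begin{equation}\label{comp}
c\le v/2 .
\end{equation}
The frequencies of the slow gaps on the two sides of a cluster $V$ differ by
\[
d_{V}=\sum_{i:\,s_{i}\in V}p_{i}-\sum_{i:\,t_{i}\in V}p_{i}.
\]
In a linear combination $\sum_{V}\theta_{V}d_{V}$, the coefficient of $p_{i}$ is the difference of the values of $\theta$ at the two ends of edge $i$. So the combination vanishes identically if and only if $\theta$ is constant on each component. Hence the forms $d_{V}$ span a space of dimension $v-c$, and we can select $v-c$ slow gaps whose frequencies are linearly independent. The last gap is not among them, since its frequency is zero. Complete these frequencies to a system of linear coordinates on $\R^{m}$ by adding $m-v+c$ of the variables $p_{i}$.

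Integrate \eqref{integrand} over $\ell_{0},\dots,\ell_{2m-1}\in[0,1]$. Each of the $2m-v$ fast gaps gives at most $C/\psi(N)$, by \eqref{fast}. Each selected slow gap gives at most $e\,u(P_{j})$, by \eqref{res}. Every other gap gives at most one. Next integrate over $p$ in the new coordinates. Each selected $P_{j}$ gives at most $\|u\|_{1}$, and each of the other $m-v+c$ coordinates is confined to $[-N/\delta,N/\delta]$. Therefore
\begin{equation}\label{power}
I_{N}(D)\le C\Big(\frac{\psi(N)}{\sqrt N}\Big)^{m}\frac{N^{m-v+c}}{\psi(N)^{2m-v}}
=C\Big(\frac{\sqrt N}{\psi(N)}\Big)^{m-v}\Big(\frac1N\Big)^{v/2-c}.
\end{equation}
By \eqref{count} and \eqref{comp} both exponents on the right are nonnegative. So $I_{N}(D)\to0$ unless $v=m$ and $c=v/2$. In that case every vertex has degree two and every component has two vertices. As there are no loops, $D$ is then paired. This proves Lemma \ref{lem-mom}.\qed

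\section{Proof of Theorem \ref{thm-main}}\label{sec-clt}

Let $w_{N}(p)=N^{-1/2}\psi(N)f(p/N)$ and $Z_{N}=Q(w_{N},T)$. By \eqref{planch} the left side of \eqref{main} is $Z_{N}-EZ_{N}$. We first bound the truncation error.

\begin{lemma}\label{lem-trunc}
Let $\varepsilon(\delta)=\limsup_{N\to\infty}\Var(Z_{N}-Z_{N,\delta})$. There is a constant $C$, not depending on $\delta$, such that
\[
\varepsilon(\delta)\le C\big(\delta+\|u_{1/\delta}\|_{1}\big),\qquad 0<\delta<1 .
\]
In particular $\varepsilon(\delta)\to0$ as $\delta\to0$.
\end{lemma}

\noindent{\bf Proof.} Since $f(x)\le C(x^{2}\wedge1)$,
\[
\|(w_{N}-w_{N,\delta})u\|_{2}^{2}\le
C\,\frac{\psi^{2}(N)}{N}\Big(\frac{1}{N^{4}}\int_{0}^{\delta N}p^{4}u^{2}(p)\,dp+\int_{N/\delta}^{\infty}u^{2}(p)\,dp\Big).
\]
By Karamata's theorem and \eqref{uct} the right side converges, as $N\to\infty$, to
\[
C\Big(\frac{\delta^{5-2\beta}}{5-2\beta}+\frac{\delta^{2\beta-1}}{2\beta-1}\Big)\le 2C\delta .
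\]
The same computation with $\delta=1$ shows that $\limsup_{N}\|w_{N}u\|_{2}^{2}\le2C$. Now write
\[
Z_{N}-Z_{N,\delta}=Q(w_{N}-w_{N,\delta},T)+Q(w_{N,\delta},T\setminus T_{\delta}).
\]
Apply Lemma \ref{lem-var} to each term, using $w_{N,\delta}\,u_{1/\delta}\le w_{N}u$ for the second.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}.}
Let $W=(8c_{\beta,1}\alpha_{1})^{1/2}\eta$. By Lemma \ref{lem-alpha},
\[
EW^{2n}=\frac{(2n)!}{2^{n}n!}(8c_{\beta,1})^{n}E\alpha_{1}^{n}\le(2n)!\,(8c_{\beta,1}A)^{n},
\]
and the odd moments of $W$ vanish. Thus $W$ has a finite moment generating function near zero. For such a limit, convergence of all moments implies convergence in law \cite[Theorems 30.1 and 30.2]{B}.

As $\delta\downarrow0$, monotone convergence together with \eqref{momf} and \eqref{planch} gives
\[
J_{n}(\delta)\to E\,Q(1,T)^{n}=\pi^{n}E\alpha_{1}^{n},\qquad
4\pi\gamma_{\delta}\to\frac{128}{\pi}\int_{0}^{\infty}\frac{\sin^{4}(x/2)}{x^{2\beta}}\,dx=8c_{\beta,1}.
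\]
Hence $\mu_{m}(\delta)\to EW^{m}$ for every $m$.

We now let $\delta$ tend to zero slowly with $N$. By Lemmas \ref{lem-mom} and \ref{lem-trunc} there are numbers $N_{2}<N_{3}<\cdots$, tending to infinity, such that for all $N\ge N_{j}$
\[
\max_{1\le m\le j}\big|EZ_{N,1/j}^{m}-\mu_{m}(1/j)\big|\le\frac1j,\qquad
\Var(Z_{N}-Z_{N,1/j})\le\varepsilon(1/j)+\frac1j .
\]
Put $Y_{N}=Z_{N,1/j}$ for $N_{j}\le N<N_{j+1}$. Every moment of $Y_{N}$ converges to the corresponding moment of $W$. So $Y_{N}\law W$ and $EY_{N}\to0$. Finally,
\[
E\big(Z_{N}-EZ_{N}-Y_{N}\big)^{2}=\Var(Z_{N}-Y_{N})+(EY_{N})^{2}\to0 .
\]
Therefore $Z_{N}-EZ_{N}\law W$, which is \eqref{main}.\qed

\section{Proofs of Lemmas \ref{lem-alpha} and \ref{lem-var}}\label{sec-est}

\noindent{\bf Proof of Lemma \ref{lem-alpha}.}
This is Kac's classical moment argument. By Fourier inversion, $X_{r}$ has a density bounded by $M(r)=(2\pi)^{-1}\int e^{-r\psi(p)}\,dp$. By \eqref{res}, $A:=\int_{0}^{1}M(r)\,dr$ is finite. Let $g_{\epsilon}=(2\epsilon)^{-1}1_{(-\epsilon,\epsilon)}$ and $\Lambda_{\epsilon}(x)=\int_{0}^{1}g_{\epsilon}(X_{s}-x)\,ds$. Given the path up to time $s$, the conditional mean of $g_{\epsilon}(X_{s+r}-x)$ is at most $M(r)$. Order the $n+1$ time variables in $\Lambda_{\epsilon}(x)^{n+1}$ and integrate out the last $n$ of them, starting with the latest. This gives
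\[
E\Lambda_{\epsilon}(x)^{n+1}\le(n+1)!\,A^{n}\,E\Lambda_{\epsilon}(x).
\]
We have $\int\Lambda_{\epsilon}(x)\,dx=1$, and $\Lambda_{\epsilon}(x)\to L^{x}_{1}$ for almost every $x$ by Lebesgue's differentiation theorem. So Fatou's lemma gives $E\int(L^{x}_{1})^{n+1}\,dx\le(n+1)!\,A^{n}$. Finally, $\alpha_{1}^{n}\le\int(L^{x}_{1})^{n+1}\,dx$ by Jensen's inequality for the probability measure $L^{x}_{1}\,dx$.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem-var}.}
By the L\'evy--Khintchine formula,
\[
\psi(p)=a_{0}p^{2}+\frac12\int|1-e^{\ii px}|^{2}\,\nu(dx)
\]
with $a_{0}\ge0$ and $\nu$ the L\'evy measure. Minkowski's inequality then shows that $\sqrt\psi$ is subadditive. Since $\psi$ is even,
\begin{equation}\label{subadd}
\big|\sqrt{\psi(p)}-\sqrt{\psi(q)}\big|\le\sqrt{\psi(p+q)}\le\sqrt{\psi(p)}+\sqrt{\psi(q)} .
\end{equation}

Put $\lambda=1/\delta$ and $B=T\setminus T_{\delta}$, and let $w$ have bounded support. By \eqref{momf} with $m=1$ and $m=2$,
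\begin{equation}\label{cov}
\Var Q(w,B)=\iint w(p)w(q)\Big(\int_{B\times B}H\,ds\,dt\,ds'\,dt'\Big)\,dp\,dq,
\end{equation}
where, for the intervals $I=(s,t]$ and $I'=(s',t']$,
\[
H=e^{-|I\setminus I'|\psi(p)-|I'\setminus I|\psi(q)}
\Big(e^{-|I\cap I'|\psi(p+q)}-e^{-|I\cap I'|(\psi(p)+\psi(q))}\Big).
\]
This vanishes unless $I$ and $I'$ overlap. If they do, then $|I\cup I'|\le2\delta$, and so $|H|\le e^{2}e^{-\lambda|I\cup I'|}|H|$.

For overlapping intervals the four endpoints cut $I\cup I'$ into three pieces. The middle piece is $I\cap I'$. Each outer piece belongs to just one of $I$ and $I'$, which makes four cases. In each case we integrate the leftmost endpoint over $[0,1]$ and the three lengths over $[0,\infty)$. The sign of $H$ does not depend on these variables. With $a=\lambda+\psi(p)$ and $b=\lambda+\psi(q)$ we obtain
\begin{equation}\label{H}
\int_{B\times B}|H|\le e^{2}\Big(\frac1a+\frac1b\Big)^{2}
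\Big|\frac{1}{\lambda+\psi(p+q)}-\frac{1}{\lambda+\psi(p)+\psi(q)}\Big| .
\end{equation}

Squaring \eqref{subadd} gives $|\psi(p)+\psi(q)-\psi(p+q)|\le2\sqrt{ab}$. Also $\lambda+\psi(p)+\psi(q)\ge(a+b)/2$. Hence the right side of \eqref{H} is at most
\[
e^{2}\,\frac{(a+b)^{2}}{(ab)^{2}}\cdot\frac{4\sqrt{ab}}{a+b}\,u_{\lambda}(p+q)
=\frac{4e^{2}}{ab}\Big(2+\frac{(\sqrt a-\sqrt b)^{2}}{\sqrt{ab}}\Big)u_{\lambda}(p+q).
\]
The function $x\mapsto\sqrt{\lambda+x^{2}}$ has Lipschitz constant one, so \eqref{subadd} also gives $(\sqrt a-\sqrt b)^{2}\le\psi(p+q)\le1/u_{\lambda}(p+q)$. Insert these bounds in \eqref{cov} and write $g=wu_{\lambda}$. Then
\[
\Var Q(w,B)\le 8e^{2}\iint g(p)g(q)u_{\lambda}(p+q)\,dp\,dq
+4e^{2}\Big(\int g(p)\sqrt{u_{\lambda}(p)}\,dp\Big)^{2}.
\]
By the Cauchy--Schwarz inequality, the double integral and the squared integral are each at most $\|u_{\lambda}\|_{1}\|g\|_{2}^{2}$. This proves \eqref{var}.

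Now let $\delta=1$ and let $w$ be any weight. As $R\to\infty$, $Q(w1_{[-R,R]},T)$ increases to $Q(w,T)$, which is at most $\pi\|w\|_{\infty}\alpha_{1}$. By Lemma \ref{lem-alpha} the convergence holds in mean square, so \eqref{var} passes to the limit.\qed

\section{Proof of Theorem \ref{thm-stable}}\label{sec-stable}

Let $S_{t,h}=\int(L^{x+h}_{t}-L^{x}_{t})^{2}\,dx$. The process $s\mapsto X_{ts}$ has exponent $t|p|^{\beta}$, and its local time at time one is $L^{x}_{t}/t$. Applied to this process, Theorem \ref{thm-main} gives \eqref{stable-h} with $ES_{t,h}$ in place of $4c_{\beta,0}h^{\beta-1}t$. By Plancherel's theorem, as in \eqref{planch},
\[
ES_{t,h}=\int f(hp)\int_{0}^{t}(t-r)e^{-r|p|^{\beta}}\,dr\,dp
=\int\frac{f(hp)}{|p|^{\beta}}\Big(t-\frac{1-e^{-t|p|^{\beta}}}{|p|^{\beta}}\Big)\,dp .
\]
The first term in the parentheses contributes exactly $4c_{\beta,0}h^{\beta-1}t$. Since $f(x)\le C|x|^{\beta}$, the contribution of the second is at most
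\[
Ch^{\beta}\int\big(t\wedge|p|^{-\beta}\big)\,dp=o(h^{\beta-1/2})
\]
in absolute value. This proves \eqref{stable-h}.

The processes $s\mapsto X_{ts}$ and $s\mapsto t^{1/\beta}X_{s}$ have the same law. Hence $S_{t,1}$ has the law of $t^{2-1/\beta}S_{1,h}$ with $h=t^{-1/\beta}$, and \eqref{stable-t} follows from \eqref{stable-h} at time one.\qed

\end{document}
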